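\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tor}{\operatorname{Tor}}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}
\title{Fitting height of Lie algebras\\ with a finite group of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a finite group $A$ act on a soluble Lie algebra $L$ of arbitrary dimension. Let $h(L)$ be the least length of a series of ideals whose factors consist of ad-nilpotent elements, and $\ell(A)$ the length of a longest chain of subgroups of $A$. We prove that $h(L)\le h(C_L(A))+\ell(A)$ in characteristic $0$, and that this is sharp for every $A$. In particular, the Lie algebra analogue of the Fitting height conjecture is true; we prove it in large characteristic as well. It follows that any Lie algebra of characteristic $0$ with an automorphism of order $n$ and $m$-dimensional fixed-point subalgebra has a soluble ideal $H$ of codimension at most $3mn/2$ with $h(H)$ at most the number of prime factors of $n$. Examples show that the height can grow like $\sqrt n$ in small characteristic, or if the factors must have bounded nilpotency class, even when $n$ is twice a prime.
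\end{abstract}

\section{Introduction}

A Lie algebra with a fixed-point-free automorphism of order $n$ is nilpotent if $n$ is a prime (Higman \cite{Hi}) and soluble of derived length less than $2^n$ in general (Kreknin \cite{Kr}). Makarenko and Khukhro \cite{MK} allowed a fixed-point subalgebra of finite dimension $m$. They found a soluble ideal whose derived length is bounded in terms of $n$ and whose codimension is bounded in terms of $m$ and $n$. Makarenko \cite{Ma} carried this over to Lie type algebras. Nilpotency is lost in these theorems, and their bounds do not see the factorization of $n$.

For finite groups the missing information is supplied by the Fitting height $h$. Let $\ell(A)$ be the length of a longest chain of subgroups of a finite group $A$. It is at most $\Omega(|A|)$, the number of prime factors of $|A|$ with multiplicities, and equality holds for soluble $A$. If $A$ and $G$ are soluble of coprime orders and $A$ acts on $G$, then $h(G)\le h(C_G(A))+2\ell(A)$. This is Turull's sharp form \cite{Tu} of a theorem of Thompson \cite{Th}. Hartley and Isaacs \cite{HI} gave a version for small $C_G(A)$. The Fitting height conjecture asserts that $h(G)\le\ell(A)$ for every coprime action with $C_G(A)=1$. For recent work on its non-coprime variants see \cite{EG,Kh}.

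We obtain these statements for Lie algebras, for an arbitrary finite group $A$ and with the best possible bound for the height. Call a Lie algebra \emph{nil} if all its operators $\ad x$ are nilpotent. The \emph{height} $h(L)$ of a soluble Lie algebra $L$ is the least length of a series of ideals with nil factors. Such factors are locally nilpotent by Gruenberg's theorem \cite{Gr}. In finite dimension $h(L)$ is the usual Fitting height, by Engel's theorem. Our main result is as follows.

\begin{theorem}\label{t1}
If a finite group $A$ acts by automorphisms on a soluble Lie algebra $L$ of characteristic $0$, then
$$h(L)\le h(C_L(A))+\ell(A).$$
In particular, $h(L)\le\ell(A)$ if $C_L(A)=0$. The bound is attained for every $A$ and every value of $h(C_L(A))$.
\end{theorem}

Solubility has to be assumed, since a four-group acts on $\mathfrak{sl}_2$ without fixed points. The theorem concerns infinite-dimensional algebras, as finite-dimensional soluble algebras of characteristic $0$ have height at most $2$. However, it yields identities that are non-trivial even for nilpotent algebras (Corollary \ref{c3}). We also prove an almost regular version and a modular version.

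\begin{theorem}\label{t2}
If in Theorem \ref{t1} the subalgebra $C_L(A)$ has finite dimension $m$, then $L$ has an ideal $H$ of codimension at most $m|A|$ with $h(H)\le\ell(A)$.
\end{theorem}

\begin{theorem}\label{t3}
Let a finite group $A$ act on a soluble Lie algebra $L$ of characteristic $p$, with $C_L(A)=0$. Suppose that $p>2^{|A|}$, or that $A$ is abelian and $p>|A|$. Then $h(L)\le\ell(A)$.
\end{theorem}

The closest earlier results known to us for $\ell(A)>1$ concern $2$-groups. Shumyatsky \cite{Sh} studied series with nilpotent factors of bounded class for fixed-point-free actions of elementary $2$-groups. Lie rings with an almost regular automorphism of order $2^k$ are shown in \cite{KMS} to be almost metanilpotent when they are finite and the involution has nilpotent centralizer. The next theorem shows that neither bounded class nor mere coprimeness can be had in general, even for cyclic $A$ with $\ell(A)=2$.

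\begin{theorem}\label{t4}
Let $n=rq$ with $r\ge2$, and let $s\ge1$.

{\rm(a)} If a prime $p$ does not divide $n$ and $q>(p-1)rs(s+1)/2$, then some finite Lie algebra of characteristic $p$ with a fixed-point-free automorphism of order $n$ has Fitting height greater than $s$.

{\rm(b)} If $q>rs(s+1)/2$, then for every $c$ some finite-dimensional nilpotent complex Lie algebra with a fixed-point-free automorphism of order $n$ has no series of ideals of length $s$ with factors of class at most $c$. The same is true for normal series of finite $p$-groups, for all large primes $p\equiv1\pmod n$.
\end{theorem}

Taking $r=s=2$ and $q$ prime in (a), we see that the condition $p>|A|$ in Theorem \ref{t3} can be improved by at most a constant factor. We do not know whether $\sqrt n$ is the true order of growth in (b). Our results do not improve Kreknin's bound for the derived length.

The proofs do not use generalized centralizers. We attach to a prime ideal $P$ of the enveloping algebra of $L$ the subgroup of $A$ that acts trivially modulo $P$. At each step of a suitable series of $L$, either this subgroup grows or one factor of $C_L(A)$ is used up. This plan is modelled on the tower arguments of finite group theory \cite{Tu}. The part played there by regular orbit theorems is taken here by a fixed-point criterion, which rests on a study of one ideal of class $2$.

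In \S\,2 we state the consequences for a single automorphism, and \S\,3 contains two preparatory lemmas. Prime algebras generated by soluble Lie algebras are studied in \S\,4, and the criterion is proved in \S\,5. The series is constructed in \S\,6 and the examples in \S\,7. The proofs are finished in \S\,8.

\section{Corollaries for an automorphism of finite order}

No solubility assumption is needed here.

\begin{corollary}\label{c1}
A Lie algebra $L$ of characteristic $0$ or $p>n$ with a fixed-point-free automorphism of order $n$ has $h(L)\le\Omega(n)$. In particular, it has a series of ideals of length $\Omega(n)$ with locally nilpotent factors.
\end{corollary}

\begin{corollary}\label{c2}
Suppose that a Lie algebra $L$ of characteristic $0$ has an automorphism of order $n$ whose fixed-point subalgebra has finite dimension $m$. Then $L$ has a soluble ideal of codimension at most $3mn/2$ and of height at most $\Omega(n)$.
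\end{corollary}

\begin{corollary}\label{c3}
For each $n$ there are integers $N_1,\dots,N_{\Omega(n)}$ with the following property. Put $w_0=x_0$ and $w_j=(\ad w_{j-1})^{N_j}x_j$. Then $w_{\Omega(n)}=0$ is an identity of every Lie algebra of characteristic $0$ with a fixed-point-free automorphism of order $n$.
\end{corollary}

\section{Preliminaries}

Associative algebras have $1$, and groups act on the left. The skew group algebra $R*G$ has the relations $gr=g(r)g$. We write $L^{(k)}$ and $\gamma_k(L)$ for the derived and lower central series, and $[X,g]=(g-1)X$ for a $g$-invariant subspace $X$.

The first lemma gives a substitute for Thompson's critical subgroup.

\begin{lemma}\label{crit}
Let $L$ be soluble, let $N_k$ be the centralizer of $L^{(k+1)}$ in $L^{(k)}$, and put $N(L)=\sum_kN_k$. Then $N(L)$ is an ideal of class at most $2$ which is invariant under automorphisms and contains the centre of $L$.

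{\rm(a)} If $x\in L$ centralizes $L^{(k+1)}$, then $[x,L^{(k)}]\subseteq N(L)$.

{\rm(b)} A diagonalizable automorphism $g\ne1$ acts non-trivially on $N(L)$.
\end{lemma}

\begin{proof}
Each ideal $N_k$ has class at most $2$, because $[N_k,N_k]\subseteq L^{(k+1)}$, and it commutes with $N_j$ for $j>k$. The centre lies in $N_0$. Part (a) holds because the centralizer of $L^{(k+1)}$ is an ideal. For (b), take the largest $k$ such that $g$ is non-trivial on $L^{(k)}$, and an eigenvector $x\in L^{(k)}$ with eigenvalue $\zeta\ne1$. For $z\in L^{(k+1)}$ we have $[x,z]=g([x,z])=\zeta[x,z]$. Hence $x\in N_k$.
\end{proof}

Call an associative algebra \emph{admissible} if it is prime and has no non-zero locally nilpotent ideals. If $y$ is not nilpotent and $P$ is maximal among the ideals containing no power of $y$, then the quotient by $P$ is admissible, since each of its non-zero ideals contains a power of $y$. The next lemma is a standard argument from the theory of crossed products; compare \cite{LP}.

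\begin{lemma}\label{prime}
Let a finite group $A$ act on an associative algebra $U$. Suppose that $y\in U$ is not nilpotent in a homomorphic image $T$ of $U*A$. Then there are an ideal $P$ of $U$ and a homomorphic image $\bar T$ of $T$ such that $U/P$ is admissible, $y\notin P$, and the kernel of $U\to\bar T$ is $\bigcap_{g\in A}g(P)$.
\end{lemma}

\begin{proof}
Take an admissible image $\bar T$ of $T$ in which $y\ne0$, and replace $U$ by its image in $\bar T$. If $I,I'$ are $A$-invariant ideals of $U$, then $I\bar T$ is an ideal and $I\bar T\cdot I'\bar T=II'\bar T$. Moreover, $I\bar T$ is locally nilpotent if $I$ is. So the product of two non-zero invariant ideals of $U$ is non-zero, and the locally nilpotent radical of $U$ is zero.

Choose an ideal $P$ maximal subject to $\bigcap_g g(P)=0$. If $I,I'$ properly contain $P$, then $\bigcap_g g(I)\cdot\bigcap_g g(I')$ is a non-zero invariant ideal, so $II'\not\subseteq P$. Thus $P$ is prime. Let $D$ be the intersection of the conjugates of $P$ other than $P$ (with $D=U$ if there are none). None of them lies in $P$, as $A$ is finite. Hence $D\not\subseteq P$, while $D\cap P=0$. A non-zero locally nilpotent ideal $I/P$ would give a non-zero locally nilpotent ideal $I\cap D$ of $U$. So $U/P$ is admissible. Finally, replace $P$ by a conjugate not containing $y$.
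\end{proof}

\section{Prime algebras generated by a soluble Lie algebra}

In this section $R$ is an admissible algebra generated by a soluble Lie subalgebra $L$. Let $N$ be an ideal of $L$ of class at most $2$, let $Z$ be its centre, and let $K$ be the associative subalgebra generated by $Z$. Then $K$ is commutative and $[L,K]\subseteq K$.

For finite-dimensional $L$ of characteristic $0$, Dixmier's theorem \cite[3.7.2]{Di} says that $R$ is a domain. We need two fragments of this in arbitrary dimension. The first lemma is akin to the results of \cite{BMS} on differential polynomial rings.

\begin{lemma}\label{count}
Let $E\subseteq Z$ be an ideal of $L$. Then $ER$ is an ideal of $R$, and for each finite set $X\subseteq ER$ there is a finite set $\Phi\subseteq E$ such that $X^{2k}\subseteq\Phi^kR$ for all $k$. In particular, if $E$ consists of nilpotent elements, then $E=0$.
\end{lemma}

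\begin{proof}
The first assertion follows from $xc=cx+[x,c]$. Write the elements of $X$ as sums of terms $c_iu_i$, where $c_i\in E$ and the $u_i$ are words of length at most $d$ in a finite set $Y\subseteq L$. In a product of $2k$ such terms move all letters of $Y$ to the right. We get a sum of terms $c'_1\cdots c'_{2k}u$, where $c'_j$ is a commutator of some $c_i$ with $e_j$ letters of $Y$ and $\sum e_j\le2kd$. At least $k$ of the $e_j$ are at most $2d$, and the $c'_j$ commute. So we can take for $\Phi$ the set of commutators of the $c_i$ with at most $2d$ letters of $Y$. If $E$ consists of nilpotent elements, it follows that $ER$ is locally nilpotent.
\end{proof}

For $c\in N$ put $\Tor(c)=\{r\in R\mid rc^j=0\text{ for some }j\}$. Since $(\ad c)^3L=0$, the derivation $\ad c$ is locally nilpotent on $R$. We have
\begin{equation}\label{binom}
c^jr=\sum_i\binom ji(\ad c)^i(r)\,c^{j-i},\qquad
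rc^j=\sum_i(-1)^i\binom ji c^{j-i}(\ad c)^i(r).
\end{equation}
The second formula shows that $\Tor(c)$ is a two-sided ideal. The first then shows that $c^jr=0$ for $r\in\Tor(c)$ and large $j$.

\begin{lemma}\label{reg}
In characteristic $0$ we have $\Tor(c)=0$ for every non-zero $c\in N$. In particular, $c$ is not nilpotent.
\end{lemma}

\begin{proof}
First let $c\in Z$. We claim that
\begin{equation}\label{tor}
\Tor(c)^2\subseteq\Tor(b),\qquad\text{where } b=[x,c],\ x\in L.
\end{equation}
Let $r,r'\in\Tor(c)$ and $rc^j=0$. Apply $(\ad x)^j$ to this equation. We have $(\ad x)^j(c^j)\in j!\,b^j+Kc$ and $(\ad x)^i(c^j)\in Kc$ for $i<j$. Hence $rb^j\in\Tor(c)c$. As $b$ commutes with $c$, iteration shows that for each $k$ we have $rb^j\in Rc^k$ for all large $j$. Choosing $k$ with $c^kr'=0$, we get $rb^jr'=0$ for all large $j$. If $(\ad b)^{d+1}r'=0$, then \eqref{binom} gives
$$\sum_{i=0}^d\binom ji\,r\,(\ad b)^i(r')\,b^{d-i}\in\Tor(b)$$
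for all large $j$. The left side is a polynomial in $j$, so the inclusion also holds for $j=0$. Thus $rr'b^d\in\Tor(b)$, which proves \eqref{tor}.

Let $E\subseteq Z$ be the ideal of $L$ generated by $c$. Note that $\Tor(b)\cap\Tor(b')\subseteq\Tor(b+b')$ for $b,b'\in Z$. By \eqref{tor}, for each $b\in E$ some power of $\Tor(c)$ lies in $\Tor(b)$. Take a finite set $X\subseteq\Tor(c)\cap ER$, and $\Phi$ as in Lemma \ref{count}. For some $j$ the finite set $X^j$ lies in $\Tor(b)$ for all $b\in\Phi$. Then $X^j\Phi^k=0$ for large $k$, and so $X^{j+2k}=0$. Thus the ideal $\Tor(c)\cap ER$ is locally nilpotent, hence zero. Since $R$ is prime, $\Tor(c)=0$.

Now let $c\in N\setminus Z$. Choose $y\in N$ with $z=[y,c]\ne0$; then $z\in Z$. If the ideal $\Tor(c)$ is non-zero, it contains some $r\ne0$ commuting with $y$, because $\ad y$ is locally nilpotent. Applying $(\ad y)^j$ to $rc^j=0$ gives $j!\,rz^j=0$. This contradicts the first case.
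\end{proof}

\begin{lemma}\label{nonil}
In characteristic $0$, no non-zero element of $L$ is nilpotent in $R$.
\end{lemma}

\begin{proof}
Take $N=N(L)$, and let $x\in L$ satisfy $x^j=0$. For $y\in N$ the automorphism $\exp(t\ad y)$ of $R[t]$ maps $x$ to $x+t[y,x]+\frac12t^2[y,[y,x]]$. The leading coefficient of this polynomial is nilpotent, so by Lemma \ref{reg} the polynomial is constant. Thus $x$ centralizes $N$.

Suppose that $x$ is not central in $L$. Take the largest $k$ with $[x,L^{(k)}]\ne0$, and $y\in L^{(k)}$ with $u=[y,x]\ne0$. By Lemma \ref{crit}(a), all the elements $(\ad y)^iu$ lie in $N$, and so commute with $x$. Hence $0=(\ad y)^j(x^j)=j!\,u^j+xv$, where $v$ commutes with $x$. So $u$ is nilpotent, contrary to Lemma \ref{reg}. Therefore $x$ is central, $x\in N$, and $x=0$.
\end{proof}

We record a consequence, essentially due to Hartley \cite{Ha}.

\begin{corollary}\label{nu}
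The ad-nilpotent elements of a soluble Lie algebra $S$ of characteristic $0$ form an ideal $\nu(S)$.
\end{corollary}

\begin{proof}
By Lemma \ref{nonil} and the remark before Lemma \ref{prime}, $\ad x$ is nilpotent if and only if it vanishes in all admissible quotients of the associative algebra generated by $\ad S$.
\end{proof}

\section{Fixed-point criterion}

In this section the ground field is algebraically closed. In the first two lemmas $R$ and $L$ are as in \S\,4, $N=N(L)$, and $G$ is a finite group of automorphisms of $R$ preserving $L$. Thus $G$ is faithful on $L$. The first proof uses the familiar minimal support argument, as in \cite{FM}.

\begin{lemma}\label{outer0}
In characteristic $0$, every non-zero ideal of $R*G$ has non-zero intersection with $R$.
\end{lemma}

\begin{proof}
Choose a non-zero element $w=\sum r_gg$ of the ideal with the fewest non-zero coefficients. We may assume that $r_1\ne0$. Suppose that $r_g\ne0$ for some $g\ne1$. By Lemma \ref{crit}(b) there is $0\ne y\in N$ with $g(y)=\zeta y$, $\zeta\ne1$. Replacing $w$ by a suitable $(\ad y)^jw$, we may assume that $r_1\ne0$ and $[y,r_1]=0$. By minimality this does not change the support, and $[y,w]=0$. Hence $yr_g=\zeta r_gy$, and so $(\ad y)^jr_g=(\zeta-1)^jr_gy^j$ for all $j$. Since $\ad y$ is locally nilpotent, $r_g\in\Tor(y)=0$, a contradiction.
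\end{proof}

\begin{lemma}\label{outerp}
Let the characteristic be $p$, where either $p>2^{|G|}$, or $G$ is abelian and $p>|G|$. Then the ideal $J$ of $R*G$ generated by $\sum_{g\in G}g$ has non-zero intersection with $R$.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be the ideal of nilpotent elements of $K$. The $p$th powers of elements of $K$ are central in the prime algebra $R$, so $\mathfrak p$ is a prime ideal of $K$. By Lemma \ref{count} it contains no non-zero ideal of $L$. Call $y\in N$ \emph{good} if it is of one of three types:
\begin{center}
(i) $y\in Z\setminus\mathfrak p$;\qquad
(ii) $y\in Z\cap\mathfrak p$ and $[L,y]\not\subseteq\mathfrak p$;\qquad
(iii) $[N,y]\not\subseteq\mathfrak p$.
\end{center}

\emph{Step 1. Each $g\ne1$ has a good eigenvector with eigenvalue $\ne1$. For abelian $G$ it can be chosen to be an eigenvector for all of $G$.}

Suppose that $[Z,g]\ne0$. If this space contains no good eigenvector of the required kind, then $[Z,g]$ and $[L,[Z,g]]$ lie in $\mathfrak p$. Since $Z=C_Z(g)+[Z,g]$ and $[[L,g],C_Z(g)]\subseteq[Z,g]$, we get $[[L,g],Z]\subseteq\mathfrak p$. As $L=C_L(g)+[L,g]$, the subspace $[Z,g]+[[L,g],Z]$ is a non-zero ideal of $L$ inside $\mathfrak p$, which is impossible.

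Suppose now that $[Z,g]=0$. Then $[L,g]$ centralizes $Z$. So the $C_L(g)$-invariant subspace $[N,[N,g]]$ of $Z$ is an ideal of $L$. It is non-zero, because $[N,g]\ne0$ and $[N,g]\cap Z=0$. Hence it is not contained in $\mathfrak p$, and $[N,g]$ contains an eigenvector of type (iii).

\emph{Step 2.} Let $S_k$ be the span of the products of an element of $K$ and at most $k$ elements of $N$, and let $S_{-1}=0$. Then $[N,S_k]\subseteq S_{k-1}$. We claim that \emph{a product of fewer than $p$ good elements, exactly $k$ of which have type {\rm(iii)}, does not lie in $S_{k-1}$.}

Suppose that it does. The field being infinite, there is $x\in N$ with $[x,y]\notin\mathfrak p$ for all factors $y$ of type (iii). Applying $(\ad x)^k$ and dividing by $k!$, we get $by_1\cdots y_l=0$, where $b\in K\setminus\mathfrak p$ and the $y_i$ are the factors of type (ii). Choose $x'\in L$ with all $[x',y_i]\notin\mathfrak p$ and apply $(\ad x')^l$. This gives $l!\,b\prod_i[x',y_i]\in\mathfrak p$, a contradiction.

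\emph{Step 3: $G$ is abelian.} By Step 1 the characters of good common eigenvectors generate the dual group $\hat G$. So there is a sequence $y_1,\dots,y_d$ of such vectors, with $d=|G|-1$, for which the characters of $1,\ y_1,\ y_2y_1,\dots,\ y_d\cdots y_1$ exhaust $\hat G$. Indeed, if a sequence $\sigma$ does this for a subgroup, then $\sigma,y,\sigma,y,\dots,\sigma$ does it for the subgroup obtained by adjoining the character of $y$. Let $e_\chi$ be a primitive idempotent of the group algebra. When it is moved to the left through the product $y_d\cdots y_1e_\chi$, at some point it becomes the idempotent of the trivial character. Summing over $\chi$, we obtain $y_d\cdots y_1\in J$. This element is non-zero by Step 2.

\emph{Step 4: $G$ is arbitrary.} Start with $w=\sum_{f\in G}f$. For each $g\ne1$ in turn take a good $y$ with $g(y)=\zeta y$, $\zeta\ne1$, and repeat the operation
$$w=\sum_f r_ff\ \longmapsto\ \zeta yw-wy=\sum_f\bigl(\zeta yr_f-r_f\,f(y)\bigr)f$$
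until $r_g=0$. Zero coefficients remain zero. Suppose that $j$ operations have been made, $k$ of them with $y$ of type (iii). By induction all $r_f$ lie in $S_k$, and modulo $S_{k-1}$ the coefficient $r_1$ is a non-zero multiple of the product of the $j$ good elements used. The operation replaces $r_g$ by $\zeta[y,r_g]$, so the next $g$ needs at most $k+1\le j+1$ operations. Thus fewer than $2^{|G|}<p$ operations are made in all. At the end $w=r_1\in J\cap R$, and $r_1\ne0$ by Step 2.
\end{proof}

Now let $A$ act on a soluble Lie algebra $L$, where the characteristic is $0$ or satisfies the hypothesis of Theorem \ref{t3}. Let $U$ be the universal enveloping algebra of $L$, and put $e=\sum_{g\in A}g$. For an ideal $P$ of $U$, let $A_P$ be its stabilizer in $A$, and let $B_P$ be the kernel of the action of $A_P$ on $U/P$.

\begin{proposition}\label{criterion}
Let $T$ and $P$ be as in Lemma \ref{prime}. Suppose that $\mathfrak c\not\subseteq P$ is an $A_P$-invariant ideal of $U$ such that $(b-1)\mathfrak c=0$ in $T$ for all $b\in B_P$. Then $e\ne0$ in $T$. In characteristic $0$, moreover, $\mathfrak cue\ne0$ in $T$ for every $u\in U\setminus P$.
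\end{proposition}

\begin{proof}
We work in $\bar T$ and replace $U$ and its ideals by their images. Put $R=U/P$ and $G=A_P/B_P$. Let $\mathfrak d$ be the intersection of $\mathfrak c$ with the conjugates of $P$ other than $P$. This ideal is $A_P$-invariant, $\mathfrak d\not\subseteq P$, and $\mathfrak d\cap P=0$. For $g\notin A_P$ we have $g(\mathfrak d)\subseteq P$, and therefore $\mathfrak dg\mathfrak d=0$.

The left $U*A_P$-module $M=\mathfrak d\bar T$ is annihilated by $P$, and $B_P$ acts on it trivially. So $M$ is an $R*G$-module. It is faithful over $R$, since $r\mathfrak d=0$ implies $r\in P$. Suppose that $\mathfrak cue=0$. Then
$$0=\mathfrak dueM=|B_P|\,\mathfrak du\Bigl(\sum_{g\in G}g\Bigr)M.$$
In characteristic $0$ the module $M$ is faithful over $R*G$ by Lemma \ref{outer0}. Hence $\mathfrak du\subseteq P$ and $u\in P$. This proves both assertions in that case.

In characteristic $p$, suppose that $e=0$ and take $u=1$. As $\mathfrak d$ is an invariant ideal, we get $\mathfrak dJM=0$ for the ideal $J$ of Lemma \ref{outerp}. So the image of $\mathfrak d$ in $R$ annihilates $J\cap R\ne0$, which is impossible in a prime algebra.
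\end{proof}

\section{Construction of the series}

Let $L$ and $A$ be as before Proposition \ref{criterion}, but over a field $\F$ that need not be algebraically closed. Put $C=C_L(A)$ and fix a chain $0=C_0\subseteq\dots\subseteq C_\beta$ of ideals of $C$. By a \emph{pair} we mean $\pi=(B,t)$ with $B\le A$ and $0\le t\le\beta$. Its \emph{rank} is $\ell(B)+t$. Let $L(\pi)$ be the ideal of $L$ generated by $C_t$ and all $[L,b]$, $b\in B$. For $0\le k\le\ell(A)+\beta$ put
$$I_k=\bigcap_{\operatorname{rank}\pi\ge k}L(\pi).$$
The group $A$ permutes the pairs by conjugation, so the $I_k$ are $A$-invariant ideals. They increase from $I_0=0$ to $I_{\ell(A)+\beta}=L(A,\beta)$. The last ideal equals $L$ if $C_\beta=C$, by Maschke's theorem.

Let $U$ be the enveloping algebra of $L\otimes\bar\F$, and let $T_k$ be the algebra of operators induced by $U*A$ on $(L/I_k)\otimes\bar\F$.

\begin{proposition}\label{series}
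Let $y\in I_{k+1}$.

{\rm(a)} The element $y$ is nilpotent in every homomorphic image of $T_k$ in which $e=0$.

{\rm(b)} If the characteristic is $0$, $C_\beta=C$, and all factors $C_{t+1}/C_t$ are nil, then $y$ is nilpotent in $T_k$.
\end{proposition}

\begin{proof}
We use the same letters for subspaces of $L$ and their scalar extensions. Suppose that $y$ is not nilpotent in a homomorphic image $T$ of $T_k$, and take $P$ as in Lemma \ref{prime}. Let $t$ be the largest index with $C_t\subseteq P$, and put $\pi=(B_P,t)$. Then $L(\pi)\subseteq P$. Since $y\in I_{k+1}\setminus P$, the rank of $\pi$ is at most $k$.

Below, $\rho$ runs over the pairs of rank at least $k$. Let $\mathfrak a_\rho$ be the annihilator in $U$ of the module $L/L(\rho)$. It contains $L(\rho)$. The intersection of the $\mathfrak a_\rho$ annihilates $L/I_k$, so it lies in $P$. Hence $\mathfrak a_\rho\subseteq P$ for some $\rho=(B,t')$. For any such $\rho$, the elements of $B$ fix $L$ modulo $P$, and hence fix $U$ modulo $P$. So $B\le B_P$, and also $t'\le t$. Comparing ranks, we get $\rho=\pi$.

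Thus $\pi$ has rank $k$, and the ideal $\mathfrak c=\bigcap_{\rho\ne\pi}\mathfrak a_\rho$ is not contained in $P$. Put $L^*=\bigcap_{\rho\ne\pi}L(\rho)$. Both $\mathfrak c$ and $L^*$ are $A_P$-invariant, because $A_P$ normalizes $B_P$. We have $\mathfrak c\cdot L\subseteq L^*$ for the adjoint action, and $L^*\cap L(\pi)=I_k$. Therefore
\begin{equation}\label{rel}
(b-1)\mathfrak c\cdot L\subseteq I_k\quad(b\in B_P),\qquad \mathfrak c\cdot L(\pi)\subseteq I_k.
\end{equation}
By the first inclusion Proposition \ref{criterion} applies. It gives $e\ne0$ in $T$, which proves (a).

For (b) take $T=T_k$. We find $u\in U\setminus P$ with $u\cdot C\subseteq C_t$. If $t=\beta$, take $u=1$. Otherwise take $c\in C_{t+1}\setminus P$, chosen in the original $\F$-space. For large $j$ the element $u=c^j$ maps $C$ into $C_t$, and $u\notin P$ by Lemma \ref{nonil}. Now $e\cdot L=C$, so $\mathfrak cue\cdot L\subseteq\mathfrak c\cdot L(\pi)\subseteq I_k$ by \eqref{rel}. Thus $\mathfrak cue=0$ in $T$, contrary to Proposition \ref{criterion}.
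\end{proof}

\section{Examples}

\begin{proposition}\label{sharp}
For every finite group $A$ and every $\beta\ge0$ there is a soluble Lie algebra $L$ of characteristic $0$ with an action of $A$ such that $h(C_L(A))=\beta$ and $h(L)\ge\beta+\ell(A)$.
\end{proposition}

\begin{proof}
For a soluble Lie algebra $M$ put $M^+=M\ltimes U(M)$, where $U(M)$ is an abelian ideal on which $M$ acts by left multiplication. As $U(M)$ is a domain, every nil ideal of $M^+$ lies in $U(M)$. Hence $h(M^+)=h(M)+1$. Starting from $0$, we obtain algebras $M_j$ with $M_{j+1}=M_j^+$ and $h(M_j)=\beta+j$.

Let $A=B_0>B_1>\dots>B_{\ell(A)}=1$. We construct soluble algebras $L_j$ with an action of $A$ and $C_{L_j}(A)\cong M_0$, together with epimorphisms $\psi_j\colon L_j\to M_j$ such that $\psi_jb=\psi_j$ for $b\in B_j$. Take $L_0=M_0$ with the trivial action. Given $L_j$, let $V$ be the space of functions $f\colon A\to U(M_j)$ that are constant on each coset $gB_{j+1}$ and have sum zero over each coset $gB_j$. The formulae
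$$(af)(g)=f(a^{-1}g),\qquad (xf)(g)=\psi_j(g^{-1}x)f(g)\qquad(a\in A,\ x\in L_j)$$
define compatible actions on $V$, and $C_V(A)=0$. Put $L_{j+1}=L_j\ltimes V$ and $\psi_{j+1}(x+f)=\psi_j(x)+f(1)$. This homomorphism is $B_{j+1}$-invariant, and it is onto because $B_{j+1}\ne B_j$. Take $L=L_{\ell(A)}$.
\end{proof}

The next construction iterates the well-known algebra $(\mathfrak g\otimes\F[\theta]/(\theta^p))\rtimes\F\partial$. The passage to characteristic $0$ is by the standard device of Grassmann envelopes.

\begin{proof}[Proof of Theorem \ref{t4}]
(a) Let $\F$ be a finite field of characteristic $p$ with a primitive $n$th root of unity $\omega$. Let $O=\F[\theta_{ji}]/(\theta_{ji}^p)$, where $1\le j\le s$ and $i\in\Z/r\Z$. Denote the partial derivatives by $\partial_{ji}$ and put $z_j=\sum_i\theta_{ji}\partial_{j,i+1}$. Then $[\partial_{ji},z_j]=\partial_{j,i+1}$, so $z_j$ and the $\partial_{ji}$ span a Lie algebra $D_j$. Let $O_{k,j}$ be generated by the variables whose first index is at least $k$ and less than $j$. The spaces
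$$L_k=\sum_{j\ge k}O_{k,j}D_j\qquad(1\le k\le s+1)$$
are Lie algebras of derivations of $O$.

Grade $L_1$ by $\Z/n\Z$, setting $\deg\partial_{ji}=-\deg\theta_{ji}=s+1-j+iq$. Then $\deg z_j=q\ne0$, and $\deg\partial_{ji}\ne0$ because $s<q$. A monomial $f\ne1$ of $O_{1,j}$ has degree congruent modulo $q$ to $-\sigma$, where
$$s+1-j<\sigma\le(p-1)rs(s+1)/2<q.$$
So $fz_j$ and $f\partial_{ji}$ have non-zero degrees even modulo $q$. Multiplication by $\omega^d$ in degree $d$ is therefore a fixed-point-free automorphism. Its order is $n$, since $\deg\partial_{s,0}=1$.

For every $c$ and every $x\in L_{k+1}$ we have, with left-normed brackets,
\begin{equation}\label{deep}
\partial_{k,0}=[\partial_{k,-c},\underbrace{z_k,\dots,z_k}_{c}],\qquad x=[\partial_{k,0},\theta_{k,0}x].
\end{equation}
Hence $\gamma_{c+1}(L_k)\supseteq L_{k+1}+\F\partial_{k,0}$. If $L_1=J_0\supseteq J_1\supseteq\cdots$ is a series with nilpotent factors, induction gives $J_k\supseteq L_{k+1}+\F\partial_{k,0}$ for $1\le k\le s$. So $J_s\ne0$.

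(b) Let $\F$ be any field of characteristic $\ne2$ containing $\omega$, and let $O$ be the exterior algebra on the $\theta_{ji}$. The same formulae define Lie superalgebras $L_k$ satisfying \eqref{deep}. The zero component is again trivial, since now $\sigma\le rs(s+1)/2<q$.

Let $\Lambda$ be the exterior algebra on $d$ further generators. For a parity-graded subspace $X\subseteq L_1$, let $G_t(X)$ be the span of the elements $x\otimes\lambda$, where $\lambda$ is a monomial of $\Lambda$ of length at least $t$ and of the same parity as $x\in X$. Then $G_1(L_1)$ is an ordinary Lie algebra, nilpotent of class at most $d$, with a fixed-point-free automorphism of order $n$.

A monomial of length at least $t'=(c+2)(t+1)$ splits into $c+1$ or $c+2$ factors of length at least $t$, with any prescribed parities of the right sum. So \eqref{deep} gives
$$\gamma_{c+1}(G_t(L_k))\supseteq G_{t'}(L_{k+1}+\F\partial_{k,0}).$$
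By induction, the $s$th term of any descending series of $G_1(L_1)$ with factors of class at most $c$ contains $G_\tau(\F\partial_{s,0})$, where $\tau$ depends only on $c$ and $s$. This space is non-zero for $d=\tau+1$.

It remains to take $\F=\mathbb C$, or $\F=\F_p$ with $p\equiv1\pmod n$ and $p>d$. In the second case apply the Lazard correspondence \cite[Ch.~10]{Khb}. It turns a finite Lie ring of $p$-power order and class less than $p$ into a $p$-group on the same set with the same automorphisms. Ideals become exactly the normal subgroups, and the classes of sections are preserved.
\end{proof}

\section{Completion of the proofs of main results}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $\beta=h(C)$ and a series $0=C_0\subseteq\dots\subseteq C_\beta=C$ with nil factors. By Proposition \ref{series}(b), the series $0=I_0\subseteq\dots\subseteq I_{\ell(A)+\beta}=L$ has nil factors. Sharpness is Proposition \ref{sharp}.
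\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Take $\beta=0$. Here $e=0$ in every $T_k$, so the series $0=I_0\subseteq\dots\subseteq I_{\ell(A)}=L$ has nil factors by Proposition \ref{series}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Take $\beta=0$ and write $\ell=\ell(A)$. The group $A$ acts trivially on $L/I_\ell$, so $m_0=\dim L/I_\ell\le m$ and $\dim C_{I_\ell}(A)=m-m_0$.

Each $U(L)*A$-module $V=I_{k+1}/I_k$ has a finite series in which every factor either has no non-zero fixed points or is simple. Indeed, if $0\ne v\in C_V(A)$, let $W$ be the submodule generated by $v$ and $W'$ a maximal submodule of $W$. Then $V/W$ and $W'$ have fixed spaces of smaller dimension, and induction applies. We examine the action of $I_{k+1}$ on a factor $Y$ of this series.

\emph{Case 1: $C_Y(A)=0$.} Every element of $I_{k+1}$ acts nilpotently on $Y$, by Proposition \ref{series}(a).

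\emph{Case 2: $Y$ is simple and infinite-dimensional.} We claim that $I_{k+1}$ acts trivially. The operator $e$ has finite rank. Apply Proposition \ref{series}(a) to the quotient of $T_k$ by its ideal of operators of finite rank. It follows that each element of $I_{k+1}$ has a power of finite rank on $Y$.

The $L$-module $Y$ is finitely generated, so it has a maximal submodule, and the $A$-conjugates of this submodule intersect in $0$. So $Y$ is a finite direct sum of conjugate simple $L$-modules, all infinite-dimensional. Let $R$ be the image of $U(L)$ on one of them. It is primitive, hence admissible. If the image of $I_{k+1}$ in $R$ is non-zero, take $y\ne0$ in the last non-zero term of its derived series. Then $y$ is algebraic, and $\Tor(y)=0$ by Lemma \ref{reg}. So $y$ is invertible. This is impossible, since a power of $y$ has finite rank.

\emph{Case 3: $Y$ is simple and finite-dimensional, and $C_Y(A)\ne0$.} As above, $Y$ is a semisimple $L$-module. By Lie's theorem $L$ acts diagonalizably on $Y\otimes\bar\F$. This module is generated by $C_Y(A)$, so each $A$-orbit of weights contributes a non-zero fixed vector. Thus there are at most $|A|\dim C_Y(A)$ weights, and this number bounds the codimension of the annihilator of $Y$ in $L$.

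Let $H$ be the intersection of $I_\ell$ with the annihilators of all factors in Case 3, for all $k$. Its codimension is at most $m_0+|A|(m-m_0)\le m|A|$. Every element of $H\cap I_{k+1}$ acts nilpotently on $I_{k+1}/I_k$. Hence the ideals $H\cap I_k$ form a series of $H$ with nil factors.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The algebra is soluble by Kreknin's theorem. Apply Theorem \ref{t1} or Theorem \ref{t3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
By \cite{MK}, $L$ has a soluble ideal of finite codimension. So it has a largest soluble ideal $S$, and $L/S$ is finite-dimensional and semisimple. Let $m_1$ be the dimension of the fixed-point subalgebra of $L/S$.

Reeder \cite{Re} proved that $\dim\mathfrak g-\operatorname{rank}\mathfrak g\le|\vartheta|\dim C_{\mathfrak g}(\vartheta)$ for an automorphism $\vartheta$ of finite order of a simple complex Lie algebra $\mathfrak g$. Also $\operatorname{rank}\mathfrak g\le\frac13\dim\mathfrak g$. After a change of scalars, apply this to each orbit of simple ideals of $L/S$. For an orbit of length $j$ the stabilizer induces an automorphism of order at most $n/j$. We obtain $\dim L/S\le3m_1n/2$.

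By Theorem \ref{t2}, $S$ has an ideal $H$ of codimension at most $(m-m_1)n$ with a series $0=H_0\subseteq\dots\subseteq H_{\Omega(n)}=H$ whose factors are nil. Define $S_0=0$ and $S_{k+1}/S_k=\nu(S/S_k)$. For $x\in L$ the algebra $S+\F x$ is soluble and $\nu(S)=S\cap\nu(S+\F x)$. So $S_1$ is an ideal of $L$ by Corollary \ref{nu}, and by induction so are all the $S_k$. A power of the adjoint of any element of $H_{k+1}$ maps $S$ into $H_k$, whence $H_k\subseteq S_k$ for all $k$. Thus $S_{\Omega(n)}$ is the required ideal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
Let $A$ be cyclic of order $n$ and $\ell=\Omega(n)$. Let $F$ be the quotient of the free Lie $\mathbb Q$-algebra on the symbols $g(x_i)$, $g\in A$, $0\le i\le\ell$, by the ideal generated by all $A$-fixed elements. Then $C_F(A)=0$. By Corollary \ref{c1} there is a series of ideals $F=J_0\supseteq\dots\supseteq J_\ell=0$ with nil factors. Choose the $N_j$ successively so that $w_j\in J_j$. Then $w_\ell=0$ in $F$. For any Lie algebra as in the corollary, every assignment of values to the $x_i$ extends to an equivariant homomorphism from $F$.
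\end{proof}

\begin{thebibliography}{99}
\bibitem{BMS} J.~P.~Bell, B.~W.~Madill, F.~Shinko, Differential polynomial rings over rings satisfying a polynomial identity, \emph{J. Algebra} 423 (2015), 28--36.
\bibitem{Di} J.~Dixmier, \emph{Enveloping Algebras}, North-Holland, 1977.
\bibitem{EG} G.~Ercan, \.I.~\c S.~G\"ulo\u glu, Noncoprime cyclic actions: a best possible bound, arXiv:2612.43996.
\bibitem{FM} J.~W.~Fisher, S.~Montgomery, Semiprime skew group rings, \emph{J. Algebra} 52 (1978), 241--247.
\bibitem{Gr} K.~W.~Gruenberg, Two theorems on Engel groups, \emph{Proc. Cambridge Philos. Soc.} 49 (1953), 377--380.
\bibitem{Ha} B.~Hartley, Locally nilpotent ideals of a Lie algebra, \emph{Proc. Cambridge Philos. Soc.} 63 (1967), 257--272.
\bibitem{HI} B.~Hartley, I.~M.~Isaacs, On characters and fixed points of coprime operator groups, \emph{J. Algebra} 131 (1990), 342--358.
\bibitem{Hi} G.~Higman, Groups and rings having automorphisms without non-trivial fixed elements, \emph{J. London Math. Soc.} 32 (1957), 321--334.
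\bibitem{Khb} E.~I.~Khukhro, \emph{$p$-Automorphisms of Finite $p$-Groups}, Cambridge Univ. Press, 1998.
\bibitem{Kh} E.~I.~Khukhro, On a problem of B.~Hartley about a small centralizer in finite and locally finite groups, arXiv:2505.20999.
\bibitem{KMS} E.~I.~Khukhro, N.~Yu.~Makarenko, P.~Shumyatsky, Finite groups and Lie rings with an automorphism of order $2^n$, arXiv:1409.7807.
\bibitem{Kr} V.~A.~Kreknin, Solvability of Lie algebras with a regular automorphism of finite period, \emph{Soviet Math. Dokl.} 4 (1963), 683--685.
\bibitem{LP} M.~Lorenz, D.~S.~Passman, Prime ideals in crossed products of finite groups, \emph{Israel J. Math.} 33 (1979), 89--132.
\bibitem{Ma} N.~Yu.~Makarenko, Lie type algebras with an automorphism of finite order, \emph{J. Algebra} 439 (2015), 33--66.
\bibitem{MK} N.~Yu.~Makarenko, E.~I.~Khukhro, Almost solubility of Lie algebras with almost regular automorphisms, \emph{J. Algebra} 277 (2004), 370--407.
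\bibitem{Re} M.~Reeder, Thomae's function on a Lie group, \emph{Pacific J. Math.} 322 (2023), 139--169.
\bibitem{Sh} P.~Shumyatsky, Groups with regular elementary $2$-groups of automorphisms, \emph{Algebra and Logic} 27 (1988), 447--457.
\bibitem{Th} J.~G.~Thompson, Automorphisms of solvable groups, \emph{J. Algebra} 1 (1964), 259--267.
\bibitem{Tu} A.~Turull, Fitting height of groups and of fixed points, \emph{J. Algebra} 86 (1984), 555--566.
\end{thebibliography}
\end{document}
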